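# Lifting group actions from refinement cones to regular rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a countable amenable group $\Gamma$ act on a countable conical refinement monoid $M$ that is quasi-divisible and almost unperforated. We prove that the action comes from an action of $\Gamma$ on a von Neumann regular algebra $R$ with $V(R)\cong M$, over any prescribed countable field. It also comes from an action on a separable C\*-algebra of real rank zero. This solves the graded realization problem for all such monoids. When $M$ is purely infinite, $\Gamma$ may be any countable group.

*Key words and phrases:* refinement monoid; regular ring; graded ring; real rank zero; amenable group.

## §0. Introduction.

The monoid $V(R)$ of finitely generated projective modules over a regular ring $R$ is a conical refinement monoid. Goodearl [12] asked which monoids occur. Wehrung's embedding theorems [17] show that the candidates are extremely varied, and his counterexample of size $\aleph_2$ [18] has confined the question to countable monoids.

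Published positive answers cover dimension monoids, abelian groups with a new zero [6], finitely generated monoids [3], and the super adaptable monoids of [2]; see also the survey [1]. All of these are direct limits of finitely generated refinement monoids. Outside that class there are particular families of examples [5, 10, 13].

This paper concerns the problem in the presence of symmetry: *does an action of a group $\Gamma$ on $M$ come from an action on a ring that realizes $M$?* In the language of graded rings, this question was raised by Vaš [16]. She realized direct limits of ordered permutation modules by graded ultramatricial rings, assuming $\mathbb Z[\Gamma]$ noetherian. Its counterpart for AF algebras is Blackadar's lifting question [8, 10.11.3]. For Kirchberg algebras, Katsura [14] lifted the actions of finite groups with cyclic Sylow subgroups.

We prove the following.

**Main Theorem.** *Let $\Gamma$ be a countable group acting on a countable refinement cone $M$, and let $K$ be a countable field. Assume one of the following:*

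(A) *$\Gamma$ is amenable, and $M$ is quasi-divisible and almost unperforated;*

(B) *$M$ is purely infinite.*

*Then $M$ is $\Gamma$-equivariantly isomorphic to*

— *$V(R)$, for an action of $\Gamma$ on a regular $K$-algebra $R$ with local units;*

— *$V(A)$, for an action of $\Gamma$ on a separable C\*-algebra $A$ of real rank zero;*

— *the monoid of finitely generated graded projective modules over a unital, $\Gamma$-graded, graded regular $K$-algebra, provided that $M$ has a $\Gamma$-order-unit.*

No cancellation, simplicity or finiteness is required of $M$, and nothing is required of the action. For instance, every action of a countable amenable group on a countable non-cyclic simple dimension group lifts.

The theorem does not settle Goodearl's problem in general, since it says nothing about monoids that have atoms or fail almost unperforation. It does not answer Blackadar's question either, since we do not control $K_1(A)$ or nuclearity.

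The ring is a direct limit of algebras obtained by freely adjoining isomorphisms between projective modules, as in Bergman [7] and Ara–Goodearl [4]. No localization is used, and we never need to compute $V$ of these algebras. The sections are as follows.

— Section 1 cuts a solution in $M$ of a $\Gamma$-invariant linear system into finite clusters that leave only a small defect. The passage from finite systems to amenable groups is an averaging over Følner sets, in the spirit of Ornstein and Weiss [15].

— Section 2 introduces the algebras, in the form of categories, and constructs *insulators*. An insulator is a finite-dimensional fragment of a representation across which one given morphism does not propagate.

— Section 3 routes the defect of the clusters through insulators. This turns any given morphism, together with all its translates, into a matrix of scalars. The idea of obtaining regularity by treating the elements of a countable algebra one after another goes back to Chuang and Lee [10].

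— Section 4 passes to the limit and draws consequences.

A *cone* is a commutative monoid in which $a+b=0$ implies $a=b=0$. We write $a\le b$ if $a+c=b$ for some $c$, and $a\propto b$ if $a\le nb$ for some $n$. A cone is

- a *refinement cone* if any two decompositions of an element have a common refinement;
- *quasi-divisible* [17, Definition 3.2], or weakly divisible, if each element has the form $2a+3b$;
- *almost unperforated* if $(n+1)a\le nb$ implies $a\le b$;
- *purely infinite* if $2a\le a$ for all $a$.

A purely infinite cone is almost unperforated. It is also quasi-divisible, because $a=2a+b$ gives $a=3a+2b$.

A *$\Gamma$-order-unit* is an element $u$ such that every element lies below a finite sum of translates of $u$. A graded ring is *graded regular* if $a\in aRa$ for every homogeneous $a$.

## §1. Clusters.

Throughout Sections 1–3, $\Gamma$ and $M$ satisfy (A) or (B).

For positive rationals $\theta,\theta'$, write $\theta a\preceq\theta'b$ if $n\theta a\le n\theta'b$ for some $n\geq 1$ clearing the denominators. This is the algebraic preordering of $M\otimes\mathbb Q^+$, and we use it for sums as well.

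**Lemma 1.1.**

(a) *If $a\preceq\theta b$ with $\theta<1$, then $a\le b$.*

(b) *For all $a$ and $n\ge1$ there is $b$ with $nb\le a\le(n+1)b$. For rationals $0<\theta<\theta'$ there is $b$ with $\theta a\preceq b\preceq\theta'a$.*

(c) *If $s+r=a$ and $(1-\eta)a\preceq s$, with $0<\eta<1$, then $r\preceq\theta a$ for every $\theta>\eta$.*

**Proof.** Part (a) is almost unperforation.

For (b), iterate quasi-divisibility to write $a=\sum n_ia_i$ with all $n_i\ge n^2$. Each $n_i$ is a non-negative combination of $n$ and $n+1$. Hence $a=nb_0+(n+1)b_1$, and $b=b_0+b_1$ works. For the second assertion take $kb$, where $\theta\le k/(n+1)$ and $k/n\le\theta'$.

In (c) we have $r+(1-\eta)a\preceq(1-\eta)a+\eta a$. Applying this $k$ times gives $kr\preceq(1+k\eta)a$. Now take $k$ large. ∎

The next two facts use refinement only, and are standard; compare [19, §1].

**Lemma 1.2.**

(a) *If $a+c=b+c$ and $n\ge1$, there are $f,a',b'$ with*
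$$a=f+a',\quad b=f+b',\quad a'+c=b'+c,\quad na'\le c,\quad nb'\le c.$$

(b) *If $f\le\Delta a$ and $f\le\Delta b$, there is $g\le a,b$ with $f\le\Delta^2g$.*

**Proof.** (a) Put $(a_0,b_0,c_0)=(a,b,c)$. Refining $a_i+c_i=b_i+c_i$ gives
$$a_i=f_{i+1}+a_{i+1},\quad b_i=f_{i+1}+b_{i+1},\quad c_i=c_{i+1}+a_{i+1}=c_{i+1}+b_{i+1}.$$
Take $a'=a_n$ and $b'=b_n$. Then $na_n\le a_1+\dots+a_n\le c$, and likewise for $b_n$.

(b) By [17, Lemma 2.1], an inequality $f\le\Delta a$ yields elements $a_k$ with $a=\sum_{k=0}^\Delta a_k$ and $f=\sum ka_k$. Thus $f'=\sum_{k\ge1}a_k$ satisfies $f'\le f,a$ and $f\le\Delta f'$. Repeat the argument with $f'\le\Delta b$. ∎

The following is a weak form of separativity. Chen [9] proved that unperforated refinement monoids are separative.

**Lemma 1.3.** *If $a+z=b+z$ and $z\propto c$, then $a+2c=b+2c$.*

**Proof.** We have $a+nc=b+nc$ for some $n\ge2$.

Suppose that $a_1+(k+1)c=b_1+(k+1)c$ with $k\ge1$. Lemma 1.2(a) gives
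$$a_1+kc=f+a',\qquad b_1+kc=f+b',$$
with $a'+c=b'+c$ and $nb'\le c$. Therefore
$$a_1+b'+kc=b_1+a'+kc=b_1+b'+kc.$$
After $n-1$ such steps we reach $a+e+c=b+e+c$ with $ne\le(n-1)c$. Then $e\le c$, and the conclusion follows. ∎

Call a $\Gamma$-set *admissible* if the action is free and has finitely many orbits.

**Definition 1.4.** A *solved system* consists of

- admissible $\Gamma$-sets $T$ and $\Lambda$;
- equivariant families $(X_\lambda)_{\lambda\in\Lambda}$ and $(Y_\lambda)_{\lambda\in\Lambda}$ of finitely supported linear forms on $T$, with coefficients in $\mathbb Z^+$;
- an equivariant map $m\colon T\to M$ with $X_\lambda(m)=Y_\lambda(m)$ for all $\lambda$.

Put $u_\lambda=X_\lambda(m)$ and $\delta_\lambda=X_\lambda-Y_\lambda$.

A *clustering* consists of equivariant families of finitely supported vectors $h_p\colon T\to\mathbb Z^+$ and of elements $b_p\in M$, indexed by an admissible $\Gamma$-set, such that $m(t)=\sum_ph_p(t)b_p$ for all $t$. Its *defect* at $\lambda$ is
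$$D_\lambda=\sum_p|\delta_\lambda(h_p)|\,b_p .$$
All these sums are finite, and always $D_\lambda\le2u_\lambda$.

**Lemma 1.5.** *Let the group be trivial, so that $T$ and $\Lambda$ are finite. For each rational $\varepsilon>0$ there is a clustering with $D_\lambda\preceq\varepsilon u_\lambda$ for all $\lambda$.*

**Proof.** Start with the unit vectors. We shall only merge clusters, and by the triangle inequality merging increases no defect. So it suffices to make a single defect $D=D_\lambda$ small, starting from an arbitrary clustering. We drop the index $\lambda$.

Fix $n$, and fix $\Delta\ge1$ with $|\delta(h_p)|\le\Delta$ for all $p$. Put
$$a=\sum\delta(h_p)^+b_p,\quad a'=\sum\delta(h_p)^-b_p,\quad z=\sum\min(X(h_p),Y(h_p))\,b_p .$$
Then $a+z=u=a'+z$. By Lemma 1.2(a) there is $f\le a,a'$ with $D=a+a'\preceq2f+(2/n)u$.

Let $s^+$ be the sum of the $b_p$ with $\delta(h_p)>0$, and $s^-$ the sum of those with $\delta(h_p)<0$. Since $f\le\Delta s^\pm$, Lemma 1.2(b) gives $g\le s^+,s^-$ with
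$$D\preceq2\Delta^2g+(2/n)u .$$
By refinement, $g=\sum g_{pq}$, summed over the pairs with $\delta(h_p)>0>\delta(h_q)$, where $\sum_qg_{pq}\le b_p$ and $\sum_pg_{pq}\le b_q$. Remove these amounts from the $b_p$ and $b_q$, and create the clusters $h_p+h_q$ with coefficients $g_{pq}$. The bound $\Delta$ is preserved, and the new defect $D'$ satisfies $D'+2g\le D$.

Perform this operation $n$ times, obtaining defects $D_0\ge\dots\ge D_n$ and elements $g_0,\dots,g_{n-1}$. Then $\sum2g_i\le D_0\le2u$, whence
$$nD_n\le\sum_{i<n}D_i\preceq(2\Delta^2+2)u .$$
Take $n$ large. ∎

**Proposition 1.6.** *For each rational $\varepsilon>0$, every solved system has a clustering with $D_\lambda\preceq\varepsilon u_\lambda$ for all $\lambda$.*

**Proof.** Under (B) the unit vectors will do, since $2u_\lambda\preceq\varepsilon u_\lambda$.

Assume (A), and let $\varepsilon<1/2$. Choose sets of orbit representatives $T_0$ and $\Lambda_0$. Choose a finite set $S\subseteq\Gamma$ containing $1$ such that the forms indexed by $\Lambda_0$ are supported in $ST_0$. By amenability there is a finite nonempty $F\subseteq\Gamma$ such that
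$$F'=\{\gamma:\gamma S\subseteq F\}\qquad\text{satisfies}\qquad|FS^{-1}\setminus F'|\le\varepsilon|F| .$$

Apply Lemma 1.5 to the unknowns in $FT_0$ and the equations in $F'\Lambda_0$. We obtain finitely many pairs $(h_j,b_j)$, with each $h_j$ supported in $FT_0$. For $\lambda\in\Lambda_0$, the element $\sum_j|\delta_{\gamma\lambda}(h_j)|b_j$ is

- $\preceq\varepsilon u_{\gamma\lambda}$ if $\gamma\in F'$;
- $\le2u_{\gamma\lambda}$ in any case;
- zero if $\gamma\notin FS^{-1}$.

By Lemma 1.1(b), choose $b'_j$ with
$$\frac{1-2\varepsilon}{|F|}\,b_j\preceq b'_j\preceq\frac{1-\varepsilon}{|F|}\,b_j .$$
We use all the translates $(\gamma h_j,\gamma b'_j)$ as clusters. At $t\in T$ they contribute
$$s(t)=\sum_{\gamma,j}h_j(\gamma^{-1}t)\,\gamma b'_j .$$
Exactly $|F|$ elements $\gamma$ satisfy $\gamma^{-1}t\in FT_0$, and for each of them $\sum_jh_j(\gamma^{-1}t)\gamma b_j=m(t)$. Hence
$$(1-2\varepsilon)m(t)\preceq s(t)\preceq(1-\varepsilon)m(t).$$
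By Lemma 1.1(a),(c), we can write $m(t)=s(t)+r(t)$ with $r(t)\preceq3\varepsilon m(t)$. Choose $r$ on $T_0$ and extend it equivariantly. Complete the clustering with the unit vectors, with coefficients $r(t)$.

At $\lambda\in\Lambda_0$, the translated clusters have total defect
$$\preceq\frac{\varepsilon|F'|+2|FS^{-1}\setminus F'|}{|F|}\,u_\lambda\preceq3\varepsilon u_\lambda ,$$
and the unit vectors have total defect $\preceq6\varepsilon u_\lambda$. As $\varepsilon$ is arbitrary, we are done. ∎

## §2. Networks and insulators.

**Definition 2.1.** A *network* $\mathfrak N$ has an admissible $\Gamma$-set of *vertices* and an admissible $\Gamma$-set of *links*. An *object* is a formal finite direct sum of vertices. Each link $\lambda$ has a source object $X_\lambda$ and a target object $Y_\lambda$, and each vertex $v$ has a *weight* $d(v)\in M$. These data are equivariant. Weights extend additively to objects, and we require
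$$d(X_\lambda)=d(Y_\lambda).$$

Let $\mathcal A(\mathfrak N)$ be the additive $K$-linear category on these objects that is freely generated by isomorphisms $\varphi_\lambda\colon X_\lambda\to Y_\lambda$. The group $\Gamma$ acts on it. The matrix entries of $\varphi_\lambda$ and $\varphi_\lambda^{-1}$ are the *letters* of $\lambda$. Each vertex occurs in only finitely many links.

A *substitution* $\mathfrak N\to\mathfrak N'$ is an equivariant $K$-linear functor $\mathcal A(\mathfrak N)\to\mathcal A(\mathfrak N')$ that respects direct sums and weights. To define one, it suffices to choose an object of the right weight for one vertex in each orbit, and an isomorphism for one link in each orbit. We do not keep track of the order of direct summands.

**Definition 2.2.** A morphism is *scalar* if each entry of its matrix is either zero or a multiple of the identity of a vertex. An isomorphism is *balanced* if its source and target have the same weight. A morphism $x$ is *reduced* if $yxy'$ is scalar for some balanced isomorphisms $y,y'$.

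Substitutions preserve all three notions.

Until the end of Section 3, fix a network $\mathfrak N$ and a morphism $x\colon P\to Q$. Fix also an expression of $x$ as a matrix of polynomials of degree at most $D$ in the letters. It yields an expression for each translate $\gamma x$. A *word* is a composable product of at most $D$ letters, possibly empty.

A *partial representation* $N$ consists of vector spaces $N_v$ and, for each link $\mu$, linear maps
$$f_\mu\colon X_\mu(N)\to Y_\mu(N),\qquad g_\mu\colon Y_\mu(N)\to X_\mu(N)$$
with $f_\mu g_\mu f_\mu=f_\mu$ and $g_\mu f_\mu g_\mu=g_\mu$. Putting $f_\mu$ for $\varphi_\mu$ and $g_\mu$ for $\varphi_\mu^{-1}$ gives operators $w^N$, for words $w$, and operators $(\gamma x)^N$. The idempotent $1-g_\mu f_\mu$ is the *exit* of $N$ at $\mu$, and $1-f_\mu g_\mu$ is its *entrance*. A *piece* is a partial representation of finite total dimension.

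An idempotent $e$ on $X_\mu(N)$ or $Y_\mu(N)$ determines vectors and covectors on the spaces $N_v$. Its *vectors* are the $w^N\xi$, where $w$ is a word and $\xi$ is a component of a vector in the image of $e$. Its *covectors* are the $\psi w^N$, where $\psi$ is a component of a linear form that factors through $e$.

A piece is *marked at $\lambda$* if a rank one summand $\theta$ of its exit or of its entrance at $\lambda$ has been singled out. The vectors and covectors of $\theta$ are called *inner*. Those of the remaining exits and entrances, with $\theta$ subtracted at the marked place, are called *outer*. In an unmarked piece all of them are outer.

Below, a vector or covector on $N_v$ may be placed in any summand $N_v$ of a direct sum.

**Definition 2.3.** A piece $N$ marked at $\lambda$ is an *insulator* if the following hold.

(I1) Inner covectors vanish on outer vectors, and outer covectors vanish on inner vectors.

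(I2) Whenever the expression of $\gamma x$ contains a letter of $\lambda$, there are idempotents $\pi$ on $(\gamma P)(N)$ and $\pi'$ on $(\gamma Q)(N)$ such that

- $(\gamma x)^N\pi=\pi'(\gamma x)^N$;
- $\pi'$ fixes the inner vectors and kills the outer vectors;
- the inner covectors vanish on $\ker\pi$, and the outer covectors vanish on $\operatorname{im}\pi$.

Translates of insulators are insulators.

A set $J$ of vertices is *closed for $\mu$* if it meets both of $X_\mu,Y_\mu$ or neither. It is *closed* if it is closed for every link.

**Lemma 2.4.** *Let $J$ be a closed set that meets $X_\lambda$. There are insulators $N^+$ and $N^-$ supported in $J$, marked in the exit and in the entrance at $\lambda$ respectively.*

**Proof.** We use the elementary fact that finitely many vectors and covectors of a vector space are all fixed by some idempotent of finite rank. The two cases are symmetric, so we construct $N^+$.

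Let $H_v$ have countably infinite dimension for $v\in J$, and let $H_v=0$ otherwise. Since $J$ is closed, we can choose mutually inverse maps $f_\mu,g_\mu$ for every $\mu\ne\lambda$. Choose $f_\lambda$ surjective with one-dimensional kernel, and let $g_\lambda$ be a right inverse. Then $\theta=1-g_\lambda f_\lambda$ is the only nonzero exit or entrance of $H$. Its vectors and covectors span finite-dimensional spaces.

Only finitely many translates $\gamma x$ contain a letter of $\lambda$. For each of them, decompose the linear map $(\gamma x)^H$ as the direct sum of an isomorphism and a zero map. Apply the fact above to the kernel, to a complement of the kernel, and to a complement of the image. This gives finite rank idempotents $\pi,\pi'$ with $(\gamma x)^H\pi=\pi'(\gamma x)^H$, such that $\pi'$ fixes the vectors of $\theta$ and $\pi$ fixes its covectors.

Take the vectors of $\theta$, together with the components of the images of all these $\pi$ and $\pi'$, and apply all words to them. Call the resulting vectors *deep*. Define deep covectors dually. Both span finite-dimensional spaces and involve finitely many vertices.

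We now truncate $H$. For each link $\mu$ choose a finite rank idempotent $e_\mu$ on $X_\mu(H)$ such that

- $e_\mu=g_\mu f_\mu e_\mu=e_\mu g_\mu f_\mu$;
- $e_\mu$ fixes $g_\mu f_\mu\xi$ and $g_\mu\eta$ for all deep vectors $\xi$ in $X_\mu(H)$ and $\eta$ in $Y_\mu(H)$;
- $e_\mu$ fixes $\psi g_\mu f_\mu$ and $\chi f_\mu$ for all deep covectors $\psi$ on $X_\mu(H)$ and $\chi$ on $Y_\mu(H)$.

We can take $e_\mu=0$ for all but finitely many $\mu$.

Next choose finite rank idempotents $\varepsilon_v$ on the spaces $H_v$, almost all zero, that fix the deep vectors and covectors. Take them large enough that each of $e_\mu$, $f_\mu e_\mu g_\mu$ and $\theta$ is unchanged when multiplied by $\varepsilon$ on either side. Let $N_v=\operatorname{im}\varepsilon_v$, with the maps $f_\mu e_\mu$ and $e_\mu g_\mu$. This is a piece, and it is marked by $\theta$.

The new maps agree with the old ones on deep vectors and on deep covectors. Apart from $\theta$, the exits and entrances of $N$ are
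$$g_\mu f_\mu-e_\mu\qquad\text{and}\qquad 1-f_\mu e_\mu g_\mu .$$
They kill the deep vectors, and the deep covectors vanish on their images.

It follows that the inner vectors and covectors of $N$ are those of $\theta$ in $H$. The outer covectors vanish on the inner vectors and on $\operatorname{im}\pi$. The inner covectors and $\pi'$ kill the outer vectors. Finally,
$$(\gamma x)^N\pi=(\gamma x)^H\pi\qquad\text{and}\qquad\pi'(\gamma x)^N=\pi'(\gamma x)^H$$
on $N$. So (I1) and (I2) hold. ∎

An *insulating pair at $\lambda$* is a pair $(N^+,N^-)$ as in Lemma 2.4. Its *support* is the finite set of vertices at which $N^+\oplus N^-$ is nonzero.

**Lemma 2.5.** *For each link $\lambda$ there are a finite decomposition $d(X_\lambda)=\sum_ia_i$ and insulating pairs $G_i$ at $\lambda$ such that $a_i\propto d(v)$ for every $v$ in the support of $G_i$.*

**Proof.** Give the power set of the vertex set its compact product topology. The sets that contain the support of some insulating pair at $\lambda$ form an open subset. By Lemma 2.4, it contains every closed set that meets $X_\lambda$. By compactness there is a finite set $\Lambda'$ of links with the following property: every set that meets $X_\lambda$ and is closed for the links in $\Lambda'$ contains such a support.

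It is thus enough to write $d(X_\lambda)=\sum a_i$, where each $a_i$ comes with such a set $J_i$, and $a_i\propto d(v)$ for all $v\in J_i$. Begin with the summands $v$ of $X_\lambda$, taking $a_i=d(v)$ and $J_i=\{v\}$.

Suppose that $J_i$ is not closed for some $\mu\in\Lambda'$; say it meets $X_\mu$ but not $Y_\mu$. Then $a_i\propto d(X_\mu)=d(Y_\mu)$. By refinement, $a_i$ is a sum of elements $a_{i,v}\propto d(v)$, where $v$ runs through the summands of $Y_\mu$. Replace $(a_i,J_i)$ by the pairs $(a_{i,v},J_i\cup\{v\})$. Only finitely many vertices occur in the links of $\Lambda'$, so the process stops. ∎

## §3. Reducing a morphism.

**Proposition 3.1.** *There is a substitution $\mathfrak N\to\mathfrak N'$ under which $x$ becomes reduced.*

**Proof.** Every choice below is made for orbit representatives and then translated. Put $u_\lambda=d(X_\lambda)=d(Y_\lambda)$.

*Step 1. Setting insulators aside.* For each representative link $\lambda$, take $a_i$ and $G_i$ from Lemma 2.5. For a large integer $n$, choose $c_i$ with $nc_i\le a_i\le(n+1)c_i$.

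Form an admissible $\Gamma$-set $T$ of *nodes*. Each node $t$ has a piece $N_t$ and a multiplicity $m(t)$. The nodes of the first kind are the formal translates $\gamma G_i$, with piece $\gamma(N^+\oplus N^-)$ and multiplicity $\gamma c_i$.

At a vertex $v$, these nodes use up $\sum_t\dim(N_t)_v\,m(t)$. The sum is finite, and its integer coefficients do not depend on $n$. Whenever $\gamma G_i$ contributes, we have $\gamma c_i\preceq(1/n)\gamma a_i$ and $\gamma a_i\propto d(v)$. So for large $n$ the sum is $\preceq\frac12d(v)$, hence $\le d(v)$.

For each vertex $v$, add a node of the second kind. Its piece is unmarked, equal to $K$ at $v$ and to zero elsewhere, with all maps zero. Its multiplicity is chosen so that
$$d(v)=\sum_{t\in T}\dim(N_t)_v\;m(t).\tag{1}$$

Let $T_\lambda$ be the finite set of nodes of the first kind that are marked at $\lambda$, and put $w_\lambda=\sum_{t\in T_\lambda}m(t)$. Then $u_\lambda\le(n+1)w_\lambda$.

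*Step 2. Clustering the nodes.* By (1), the linear forms with coefficients $\dim X_\lambda(N_t)$ and $\dim Y_\lambda(N_t)$ make $m$ a solved system, with common values $u_\lambda$.

Choose $c_\lambda$ with $3c_\lambda\le w_\lambda\le4c_\lambda$, so that $u_\lambda\propto c_\lambda$. By Proposition 1.6 and Lemma 1.1(a), there is a clustering $(h_p,b_p)$ whose defects satisfy $D_\lambda\le c_\lambda$. Put
$$a_\lambda=\sum_p\delta_\lambda(h_p)^+b_p,\qquad a'_\lambda=\sum_p\delta_\lambda(h_p)^-b_p .$$
As in Lemma 1.5, we have $a_\lambda+z=u_\lambda=a'_\lambda+z$ for some $z$. Lemma 1.3 gives
$$a_\lambda+2c_\lambda=a'_\lambda+2c_\lambda .$$
Moreover $a_\lambda+2c_\lambda\le w_\lambda$. Hence there is $w'_\lambda$ with
$$w_\lambda=a_\lambda+w'_\lambda=a'_\lambda+w'_\lambda .\tag{2}$$

*Step 3. The new network.* Start with vertices $B_p$ of weight $b_p$ and $W_\lambda$ of weight $w'_\lambda$. Form the objects
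$$C_t=\bigoplus_pB_p^{\,h_p(t)},\qquad A_\lambda=\bigoplus_pB_p^{\,\delta_\lambda(h_p)^+},\qquad A'_\lambda=\bigoplus_pB_p^{\,\delta_\lambda(h_p)^-}.$$
Thus $d(C_t)=m(t)$. By (2), both $A_\lambda\oplus W_\lambda$ and $A'_\lambda\oplus W_\lambda$ have weight $\sum_{t\in T_\lambda}m(t)$.

Refine these two equalities for each representative $\lambda$. Every occurrence of a vertex in them acquires a decomposition of its weight. Translate these finitely many decompositions back to the representative vertices. For each representative take a common refinement, and replace the vertex by the corresponding direct sum of new vertices. We may then write, as objects,
$$A'_\lambda\oplus W_\lambda=\bigoplus_{t\in T_\lambda}C_t^+,\qquad A_\lambda\oplus W_\lambda=\bigoplus_{t\in T_\lambda}C_t^-,\qquad d(C_t^\pm)=m(t).\tag{3}$$

Let $\mathfrak N'$ have these vertices, and two links
$$\omega_t^\pm\colon C_t\to C_t^\pm$$
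for each node $t$ of the first kind.

*Step 4. The substitution.* Send the vertex $v$ to $\bigoplus_t(N_t)_v\otimes C_t$. By (1), this object has weight $d(v)$.

Fix a link $\lambda$. The map $\bigoplus_tf_\lambda\otimes1$ is an isomorphism from a complement of the exits onto a complement of the entrances. It remains to identify the exits with the entrances.

Let $o(t)$ and $i(t)$ be the ranks of the unmarked parts of the exit and the entrance of $N_t$ at $\lambda$. A node in $T_\lambda$ has one marked line on each side, and the other nodes have none at $\lambda$. So in every case
$$o(t)-i(t)=\dim X_\lambda(N_t)-\dim Y_\lambda(N_t).$$
After choosing bases, the unmarked exits therefore form an object $Z_\lambda\oplus A_\lambda$, and the unmarked entrances form $Z_\lambda\oplus A'_\lambda$, with the same $Z_\lambda$.

Use $\omega_t^+$ to identify the marked exit of $t\in T_\lambda$ with $C_t^+$, and $\omega_t^-$ to identify its marked entrance with $C_t^-$. By (3), the total exit and the total entrance both become
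$$Z_\lambda\oplus A_\lambda\oplus A'_\lambda\oplus W_\lambda .$$
Let $\zeta_\lambda$ be the resulting isomorphism from the exits to the entrances. Send $\varphi_\lambda$ to the direct sum of $\bigoplus_t f_\lambda\otimes1$ and $\zeta_\lambda$. Its inverse is the direct sum of $\bigoplus_t g_\lambda\otimes1$ and $\zeta_\lambda^{-1}$. This defines the substitution.

*Step 5. The links of $\mathfrak N'$ disappear from $x$.* Treat the two halves $N^\pm$ of a node of the first kind as separate pieces. If $N$ is a piece belonging to the node $t$, put $C_N=C_t$. If $N$ is marked, let $\omega_N\colon C_N\to C_N^\flat$ be the corresponding link $\omega_t^\pm$.

Call a morphism an *injection* if it has one of the forms

- $\xi\otimes1_{C_N}$, with $\xi$ an outer vector of $N$;
- $\xi\otimes\omega_N^{-1}$, with $\xi$ an inner vector of $N$.

Define *extractions* dually, as $\psi\otimes1_{C_N}$ with $\psi$ outer, or $\psi\otimes\omega_N$ with $\psi$ inner.

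By Step 4, a letter $\ell$ is sent to $\bigoplus_N\ell^N\otimes1$ plus a finite sum of terms $\iota s\rho$. Here $\iota$ is an injection, $s$ is scalar and $\rho$ is an extraction, and the vectors and covectors involved come from the empty word. Inner vectors and covectors of $N$ occur only if $\ell$ is a letter of the link at which $N$ is marked.

Multiply at most $D$ such expressions. Between two consecutive terms of the second type stands a factor
$$\rho\,\Bigl(\bigoplus_Nw^N\otimes1\Bigr)\,\iota .$$
This factor is zero if $\rho$ and $\iota$ belong to different pieces. By (I1), it is also zero if one of them is inner and the other outer. In the remaining cases it is a multiple of the identity of $C_N$ or of $C_N^\flat$. Hence $x$ is sent to
$$\bigoplus_Nx^N\otimes1_{C_N}+\sum\iota s\rho,\tag{4}$$
where each $s$ is scalar, each $\iota$ is an injection into a summand of the image of $Q$, and each $\rho$ is an extraction from a summand of the image of $P$.

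If $N$ is marked at a link that occurs in the expression of $x$, take $\pi,\pi'$ from (I2). For every other piece put $\pi=\pi'=0$; such a piece contributes no inner term to (4). Use $\omega_N$ to identify
$$P(N)\otimes C_N\quad\text{with}\quad(\operatorname{im}\pi\otimes C_N^\flat)\oplus(\ker\pi\otimes C_N),$$
and do the same for $Q$ with $\pi'$. These are balanced isomorphisms.

Since $x^N\pi=\pi'x^N$, the first term of (4) becomes scalar. Inner vectors lie in $\operatorname{im}\pi'$ and outer vectors lie in $\ker\pi'$, so every injection becomes scalar. The conditions on covectors in (I2) do the same for every extraction. Thus the image of $x$ is reduced. ∎

We also need an approximate version over $\mathbb C$. Let $\mathcal A^*(\mathfrak N)$ be the universal C\*-category in which the $\varphi_\lambda$ are unitaries. A *\*-substitution* is a substitution by unitaries.

**Proposition 3.2.** *Let $x$ be a morphism of $\mathcal A^*(\mathfrak N)$ and let $\eta>0$. There are a \*-substitution and balanced unitaries that bring $x$ within distance $\eta$ of a scalar morphism.*

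**Proof.** We may assume that $x$ is polynomial in the letters. Repeat the construction with Hilbert spaces, partial isometries $f_\mu$ with $g_\mu=f_\mu^*$, orthogonal projections, and orthonormal bases. Covectors are now the adjoints of vectors.

The only step that changes is the choice of $\pi,\pi'$ in Lemma 2.4. By the polar decomposition and the spectral theorem, there is an operator $y$ with $\|(\gamma x)^H-y\|<\eta$ such that $y^*y$ has finite spectrum. Place the vectors of $\theta$ in the summands of the source and the target of $y$. Under $y$ and $y^*$ they generate finite-dimensional subspaces. Let $\pi,\pi'$ be the projections onto these subspaces. Then $y\pi=\pi'y$.

After truncation, all the conditions in Definition 2.3 hold except the intertwining relation. In its place,
$$\|(1-\pi')(\gamma x)^N\pi\|<\eta\qquad\text{and}\qquad\|\pi'(\gamma x)^N(1-\pi)\|<\eta .$$
Steps 1–4 now produce a \*-substitution. In Step 5, delete these two off-diagonal corners from each $x^N$. This moves (4) by less than $\eta$, and what remains becomes scalar. ∎

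## §4. The lifting theorems.

From now on $\Gamma$, $M$ and $K$ are countable, and (A) or (B) holds.

**Theorem 4.1.** *There is a countable additive $K$-linear category $\mathcal A$ with an action of $\Gamma$ such that*

(a) *every morphism is equivalent to one of the form $1_J\oplus0$;*

(b) *the monoid of isomorphism classes of objects is equivariantly isomorphic to $M$.*

**Proof.** Build a sequence of networks and substitutions $\mathfrak N_0\to\mathfrak N_1\to\cdots$, using three operations:

- adjoin a free orbit of vertices whose representative has a prescribed weight;
- adjoin a free orbit of links whose representative joins two prescribed objects of equal weight;
- reduce a prescribed morphism, by Proposition 3.1.

After each operation delete the vertices of weight zero; this too is a substitution. Every $\mathcal A(\mathfrak N_n)$ is countable. So we can arrange that each element of $M$, each pair of objects of equal weight, and each morphism appearing at some stage is eventually treated.

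Let $\mathcal A$ be the direct limit. Its objects have weights, the weight map is equivariant and onto $M$, and objects of equal weight are isomorphic.

**Claim.** *An object of nonzero weight is nonzero in $\mathcal A$.*

**Proof of Claim.** In $\mathfrak N_n$ all vertices have nonzero weight. Since $M$ is a cone, $X_\lambda$ is the empty sum if and only if $Y_\lambda$ is. Assigning a space of countably infinite dimension to every vertex therefore yields a representation of $\mathcal A(\mathfrak N_n)$. So the identity of an object of nonzero weight is nonzero at every stage, and hence in the limit. ∎

Let $x\colon P\to Q$ be a morphism of $\mathcal A$. It is reduced at some stage. Gaussian elimination, carried out separately at each vertex, gives balanced isomorphisms
$$P\cong J\oplus P_0,\qquad Q\cong J\oplus Q_0$$
that turn $x$ into $1_J\oplus0$. This proves (a).

If $x$ is invertible, then $P_0$ and $Q_0$ are zero in $\mathcal A$. By the Claim they have weight zero, so $d(P)=d(J)=d(Q)$. This proves (b). ∎

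**Corollary 4.2.** *There is a regular $K$-algebra $R$ with local units, and an action of $\Gamma$ on $R$, such that $V(R)\cong M$ equivariantly.*

**Proof.** By Theorem 4.1(a), each morphism $x$ has a morphism $y$ with $xyx=x$, and idempotents split in $\mathcal A$. Take $R=\bigoplus_{P,Q}\mathcal A(P,Q)$. It is the directed union of regular rings of the form $\mathcal A(P,P)$, and $V(R)$ is the monoid of isomorphism classes of objects of $\mathcal A$. ∎

**Corollary 4.3.** *Let $u$ be a $\Gamma$-order-unit of $M$. There is a unital, $\Gamma$-graded, graded regular $K$-algebra $S$ whose monoid of finitely generated graded projective modules is equivariantly isomorphic to $M$, with $[S]$ corresponding to $u$.*

**Proof.** Choose an object $U$ of weight $u$. Put $S_\gamma=\mathcal A(\gamma U,U)$, with the product $ab=a\circ\gamma(b)$ for $a\in S_\gamma$. If $a\circ y\circ a=a$, then $b=\gamma^{-1}(y)$ lies in $S_{\gamma^{-1}}$ and satisfies $aba=a$. So $S$ is graded regular.

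The functor $P\mapsto\bigoplus_\gamma\mathcal A(\gamma U,P)$ sends the translates of $U$ to the shifts of $S$, and it is fully faithful on their finite sums. Every object is a summand of such a sum, and idempotents split. Hence the functor is an equivalence onto the finitely generated graded projective right modules, and it carries translation to shift. ∎

**Theorem 4.4.** *There is a separable C\*-algebra $A$ of real rank zero, with an action of $\Gamma$, such that $V(A)\cong M$ equivariantly.*

**Proof.** Proceed as in Theorem 4.1, with \*-substitutions. Apply Proposition 3.2 to countable dense sets of morphisms, with all tolerances $1/n$. Let $\mathcal A^*$ be the inductive limit, and let $A$ be the C\*-completion of $\bigoplus_{P,Q}\mathcal A^*(P,Q)$. The Claim remains valid, with Hilbert spaces in place of vector spaces.

Every morphism is a norm limit of morphisms $y$ that are scalar up to balanced unitaries, and for these $y^*y$ has finite spectrum. Applying this to $a^{1/2}$ shows that each positive element $a$ of $\mathcal A^*(P,P)$ is a limit of elements with finite spectrum. So $A$ has real rank zero.

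A projection is close to a spectral projection of some such $y^*y$. It is therefore equivalent to the identity of an object. Finally, if $x\colon P\to Q$ is unitary, then a nearby $y$ is invertible, and $d(P)=d(Q)$ follows as in Theorem 4.1. Thus $V(A)\cong M$. ∎

This completes the proof of the Main Theorem.

For both regular rings and C\*-algebras of real rank zero, the ideals (closed ones, in the second case) correspond to the order-ideals of $V$. So the algebras above are simple whenever $M$ is simple and nonzero.

**Corollary 4.5.** *Every action of a countable amenable group on a countable non-cyclic simple dimension group $G$ is induced by an action on a simple regular $K$-algebra whose unital corners are unit-regular. It is also induced by an action on a separable simple C\*-algebra of real rank zero.*

**Proof.** The cone $G^+$ is an unperforated refinement cone. By [11, Chapter 14], $G$ has dense image in the space of continuous affine functions on its state space, and carries the strict ordering. So for $a>0$ there is $b$ with $2b\le a\le3b$. Then
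$$a=2(3b-a)+3(a-2b),$$
so $G^+$ is quasi-divisible. Unit-regularity follows from cancellation. ∎

**Example 4.6.** Order $G=\mathbb Z[1/3]\oplus\mathbb Z$ strictly by its first coordinate, and let $\mathbb Z/2$ act by $(a,b)\mapsto(a,-b)$. Then $H^1(\mathbb Z/2,G)\ne0$, whereas $H^1$ vanishes on direct limits of permutation modules. So the graded ultramatricial rings of [16] cannot realize $G$. Corollary 4.3 realizes it by a graded regular algebra.

**Corollary 4.7.** *For every countable group $\Gamma$, every countable $\mathbb Z[\Gamma]$-module is the $K_0$-group of a purely infinite simple regular $K$-algebra with an action of $\Gamma$.*

**Proof.** Adjoin a new zero to the module. The result is a simple purely infinite refinement cone, and (B) applies. ∎

For the trivial group this is the theorem of Ara, Goodearl and Pardo [6], in the case of a countable field.

For an arbitrary refinement cone $M$, let $M[1/2]$ be the direct limit of the sequence $M\to M\to\cdots$ in which every map is multiplication by $2$.

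**Corollary 4.8.** *Let a countable amenable group act on any countable refinement cone $M$. Then the conclusions of the Main Theorem hold for $M[1/2]$.*

**Proof.** The monoid $M[1/2]$ is a refinement cone on which multiplication by $2$ is an automorphism. In particular it is quasi-divisible.

Suppose that $(n+1)a\le nb$. Then $ka\le kb$ for $k=n$ and $k=n+1$, hence for all large $k$. Taking $k$ to be a power of $2$ gives $a\le b$. ∎

**Problem 4.9.** Does the Main Theorem hold for every countable group, when $M$ is quasi-divisible and almost unperforated? Amenability is used only in Proposition 1.6.

**Problem 4.10.** When $\Gamma$ fixes an order-unit of $M$, can the action be lifted to a unital regular ring? The actions constructed here live on algebras with local units.

**Final comments.** The order of the choices in Section 3 is essential. The insulators depend on $x$ and may be very large, so only a small multiple of them fits inside the given weights. The defect of the clustering is then made smaller still. Almost unperforation converts these numerical estimates into the inequalities that (1) and (2) require. A treatment of the perforated cones of [17] would need a replacement for this step.
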